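\documentclass[a4paper,11pt]{article}

\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\Comp}{\cat{Comp}}
\newcommand{\oCat}{\omega\cat{Cat}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\cp}[1]{\mathbin{\#_{#1}}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definitions}[theorem]{Definitions}

\newenvironment{prf}{\par\vspace{1ex}\noindent{\bfseries Proof. }}
{\hspace*{\fill}$\Box$\par\vspace{2ex}}
\newenvironment{prfof}[1]{\par\vspace{1ex}\noindent{\bfseries Proof of #1. }}
{\hspace*{\fill}$\Box$\par\vspace{2ex}}

\renewcommand{\labelenumi}{\roman{enumi})}

\begin{document}

\title{From opetopic sets to the largest presheaf category of computads}
\author{Claude}
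\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Opetopic sets are a class of computads forming a presheaf category.
We characterise the largest such class, and prove that every strict
$\omega$-category has a functorial resolution by a computad belonging
to it.  By contrast, opetopic sets and the larger presheaf classes
found by Henry resolve only those $\omega$-categories that are already
free.
\end{abstract}

\setcounter{tocdepth}{3}
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

In \cite{che}, Cheng proves that opetopic sets, in a modification of
the definition of Baez and Dolan (\cite{bd}), form a presheaf category.
Opetopic sets have since been identified with the many-to-one
computads, in which the target of each generator is a generator
(\cite{hmz}, \cite{ht}).  So Cheng's theorem says that a certain class
of computads is a presheaf category, and we may ask how far this class
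can be enlarged.

It cannot be enlarged to all computads.  The 2-computads form a
presheaf category (Schanuel, see \cite{cj}), but the category of
3-computads is not even cartesian closed (\cite{mz}, \cite{che2}).  The
strongest extension of Cheng's theorem known to us is due to Henry
(\cite{hen}): the computads in which no generator has an identity as
its target form a presheaf category, and likewise for sources.  Other
work recovers the presheaf property by replacing strict
$\omega$-categories with precategories (\cite{fm}) or with weak higher
categories (\cite{dfmrv}, \cite{mod}).  Here we keep the strict notion.

One of the main uses of computads is to resolve an $\omega$-category by
a free one.  Henry's classes cannot do this: a resolution of a non-free
$\omega$-category always has generators with identity source and
generators with identity target (Proposition~\ref{positive}).  Such
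generators are what make the Eckmann--Hilton argument possible, and that
argument is the reason why 3-computads fail to be presheaves.  We show
that the two requirements can nevertheless be met together.  Our main
result is that there is a class $\cl{R}$ of computads with the following
properties.

\begin{enumerate}
\item A class of computads is a presheaf category if and only if it is
cartesian closed, if and only if it is contained in $\cl{R}$
(Corollary~\ref{largest}).
\item Every strict $\omega$-category $C$ has a resolution by a computad
in $\cl{R}$, functorially in $C$ (Theorem~\ref{main}).
\item For a certain countable $\Omega\in\cl{R}$, the presheaf category
$\cl{R}/\Omega$ has the same homotopy theory as strict
$\omega$-categories (Corollary~\ref{homotopy}).
\end{enumerate}

Section~\ref{one} constructs $\cl{R}$ and proves (i).  This part is
close to known criteria: it rests on Makkai's ideas of support,
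content and computope (\cite{mak}), and is related to the work of
Carboni and Johnstone on Artin glueing (\cite{cj}).  As in \cite{che},
the presheaf property is deduced from a theorem of Kelly.  By itself
(i) gives no indication of the size of $\cl{R}$, and the substance of
the paper lies in (ii).

In Section~\ref{two} we introduce `tame' computads, and show that
tameness is preserved by taking cylinders, subdividing generators and
reversing generators.  Henry's method requires every cell of a computad
to have a representing object, whereas we require this only of the
generators and their boundaries.  Our main tool is a local form of the
discrete Conduch\'e condition studied by Guetta (\cite{gue}); a related
use of that condition appears in \cite{fm}.  In Section~\ref{three} we
combine the three constructions to prove (ii) and (iii).  The
cancellation argument used there is a one-sided variant of the division
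and transport arguments of Lafont, M\'etayer and Worytkiewicz
(\cite{lmw}).

Two limits of these results should be noted.  Membership of $\cl{R}$ is
characterised by a universal property, for which tameness is only a
sufficient condition.  Also, we do not know whether (iii) holds for
$\cl{R}$ itself in place of its slice.

\subsubsection*{Terminology}

\begin{enumerate}
\item All $\omega$-categories and $\omega$-functors are strict.  We
identify a cell with its identities, so an $n$-cell is a cell of
dimension at most $n$.  We write $s_k$ and $t_k$ for the $k$-source and
$k$-target, and call all the cells $s_ku$, $t_ku$ the {\em boundaries}
of $u$; they include $u$ itself.  The composite $u\cp{k}v$ is defined
when $t_ku=s_kv$.

\item An {\em $n$-sphere} is a pair $(u,v)$ of parallel $n$-cells, and a
{\em filler} for it is an $(n+1)$-cell $u\lra v$.  `Dually' means with
the directions of all cells reversed.

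\item Computads are also called polygraphs.  We write $P^*$ for the free
$\omega$-category on a computad $P$, and refer to its cells as cells of
$P$.  A {\em map} of computads sends generators to generators; these
maps form the category $\Comp$.

\item We write $T$ for the terminal computad.  The {\em shape} of a
generator is its image in $T$.  Following \cite{hen}, a {\em class of
computads} is a full subcategory of $\Comp$ of the form $\Comp/J$ for a
subcomputad $J\subseteq T$.
\end{enumerate}

\renewcommand{\labelenumi}{\arabic{enumi})}

\section{The largest presheaf class}\label{one}

\subsection{Informal description}

In a presheaf category, the generators of a given shape should be the
maps out of one representing computad.  To look for this computad, we
take a generator of that shape and give different names to as many of
the generators in its boundary as possible.

This can fail in the following way.  Let $\theta$ be a 2-generator whose
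source and target are the identity on a vertex.  Renaming turns
$\theta\cp{1}\theta$ into $\theta_1\cp{1}\theta_2$, and by the
Eckmann--Hilton argument this cell is fixed when $\theta_1$ and
$\theta_2$ are exchanged.  So a 3-generator with source
$\theta\cp{1}\theta$ has no representing computad.  The class $\cl{R}$
is obtained by discarding just those shapes that involve a shape with no
representing computad.

\subsection{Cells and their factors}

We use the following standard facts (\cite{book}, \cite{mak},
\cite[Section 1]{hen}).

\begin{itemize}
\item[(C1)] $\Comp$ is complete and cocomplete.  Colimits are computed on
generators and are preserved by $(-)^*$.  A map that is bijective on
generators is an isomorphism.  The $n$-cells of $P$ are the cells of its
skeleton $P_{\leq n}$.

\item[(C2)] Every $n$-cell $u$ is built from $n$-generators and
$(n-1)$-cells using the operations $\cp{k}$ with $k<n$.  The multiset
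$[u]_n$ of $n$-generators used depends only on $u$, and is empty if and
only if $\dim u<n$.  For $n\geq1$ we have
\[[t_{n-1}u]_{n-1}-[s_{n-1}u]_{n-1}
 =\sum_{x\in[u]_n}\bigl([t_{n-1}x]_{n-1}-[s_{n-1}x]_{n-1}\bigr).\]

\item[(C3)] Every cell of dimension $n\geq1$ is a $\cp{n-1}$-composite of
{\em whiskered generators}.  These are cells $K[x]$ obtained from an
$n$-generator $x$ by composing with $(n-1)$-cells, using operations
$\cp{k}$ with $k<n-1$.
\end{itemize}

We define the relation `is a {\em factor} of' to be the smallest preorder
on cells for which $u$ and $v$ are factors of $u\cp{k}v$.  The boundaries
of a cell are factors of it, and factors of $n$-cells are $n$-cells.
Every $\omega$-functor preserves the relation.

The {\em size} $|u|$ is the sequence of cardinalities of the multisets
$[s_iu]_i$, for $i\geq0$.  We compare sizes at the highest index at which
they differ.  Maps of computads preserve size.

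\begin{lemma}\label{size}\
\begin{enumerate}
\item If $\dim v>k$ then $|u|<|u\cp{k}v|$, and if $\dim u>k$ then
$|v|<|u\cp{k}v|$.  Hence proper factors have strictly smaller size.
\item A cell sent to a generator by a map of computads is a generator.
\item The proper factors of a generator are the factors of its source and
target.
\end{enumerate}
\end{lemma}

\begin{prf}
For $i>k$ we have $[s_i(u\cp{k}v)]_i=[s_iu]_i+[s_iv]_i$, and a $k$-cell
is a unit for $\cp{k}$.  This gives (1).  A cell $z$ lying over an
$n$-generator has a factor which is a generator with the same image.
This factor has the same size as $z$, so equals $z$, giving (2).  For
(3), let $x=u\cp{k}v$ be an $n$-generator, with $k<n$.  Then $x$ is a
factor of one of the two cells, say $u$.  By (1) we have $u=x$ and
$\dim v\leq k$, so $v=t_kx$.
\end{prf}

The next lemma says that factorisations can be lifted along a map, as
long as it does not identify generators that occur together.

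\begin{lemma}\label{conduche}
Let $f:X\lra Y$ be a map of computads and $\cl{G}$ a set of cells of $X$
closed under taking factors.  Suppose that for every $n\geq2$ and every
$n$-cell $w\in\cl{G}$, the map $f$ is injective on the generators
occurring in $[w]_n$.
\begin{enumerate}
\item If $w\in\cl{G}$ and $fw=v\cp{k}v'$, then $w=z\cp{k}z'$ for exactly
one pair of cells with $fz=v$ and $fz'=v'$.
\item For $n\geq2$, an $n$-cell $w\in\cl{G}$ is determined by $fw$,
$s_{n-1}w$ and $[w]_n$.
\end{enumerate}
\end{lemma}

\begin{prf}
We use induction on $n=\dim w$.  For $n\leq1$ cells are paths and (1) is
clear; it is also clear if $k\geq n$.  So let $n\geq2$ and fix $w$.  We
may replace $\cl{G}$ by the set of its $n$-cells whose $n$-generators all
occur in $[w]_n$.  For an $n$-cell $v$ of $Y$ put
$F(v)=\{z\in\cl{G}\mid fz=v\}$, and for
$\alpha,\beta\subseteq\cl{G}$ put
\[\alpha\cp{k}\beta=\cl{G}\cap
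 \{z\cp{k}z'\mid z\in\alpha,\ z'\in\beta,\ t_kz=s_kz'\}.\]

We define an $n$-category $E$ with the same $(n-1)$-cells as $Y^*$.  An
$n$-cell $a\lra b$ of $E$ is a set $\alpha\subseteq\cl{G}$ of cells whose
$(n-1)$-sources lie over $a$ and whose $(n-1)$-targets lie over $b$, such
that $s_{n-1}$ is injective on $\alpha$.  The identity on $a$ is $F(a)$,
and composition is as above.  We check the axioms.

\begin{itemize}
\item If $z\cp{k}z'\in\alpha\cp{k}\beta$, then its $(n-1)$-source
determines both $z\in\alpha$ and $z'\in\beta$.  For $k=n-1$ it determines
$z$, whose target then determines $z'$.  For $k<n-1$ it determines
$s_{n-1}z$ and $s_{n-1}z'$, by uniqueness in (1) for $(n-1)$-cells.  In
particular $\alpha\cp{k}\beta$ is a cell of $E$.

\item Associativity and the unit laws hold as $\cl{G}$ is closed under
factors.  Also $F(a)\cp{k}F(a')=F(a\cp{k}a')$ for $(n-1)$-cells, by
existence in (1).

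\item For $k<l<n$, each element of
$(\alpha_1\cp{l}\alpha_2)\cp{k}(\alpha_3\cp{l}\alpha_4)$ belongs to
$(\alpha_1\cp{k}\alpha_3)\cp{l}(\alpha_2\cp{k}\alpha_4)$.  Conversely,
given an element $(z_1\cp{k}z_3)\cp{l}(z_2\cp{k}z_4)$ of the latter, we
have $t_lz_1\cp{k}t_lz_3=s_lz_2\cp{k}s_lz_4$.  Uniqueness in (1) for
$l$-cells gives $t_lz_1=s_lz_2$ and $t_lz_3=s_lz_4$, so the element
belongs to the former.
\end{itemize}

If $y$ is an $n$-generator of $Y$ then $F(y)$ has at most one element, by
Lemma~\ref{size}.  So there is an $n$-functor
$\Phi:(Y_{\leq n})^*\lra E$ which fixes $(n-1)$-cells and has
$\Phi(y)=F(y)$.  Induction on an expression for $v$ gives
$\Phi(v)\subseteq F(v)$, and induction on an expression for $z\in\cl{G}$
gives $z\in\Phi(fz)$.  Hence $\Phi=F$.  Now existence in (1) is the
functoriality of $\Phi$, uniqueness follows from the first point above,
and (2) is the injectivity of $s_{n-1}$ on $F(fw)$.
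\end{prf}

Applying this to the inclusion of a subcomputad $X\subseteq Y$, we see
that $X^*\lra Y^*$ is injective, with image closed under factors.  So the
generators that are factors of a cell $u$ form the smallest subcomputad
containing $u$.  We call this the {\em support}, $\supp u$.  A map $f$
sends $\supp u$ onto $\supp fu$.

\begin{lemma}\label{support}
Let $u$ be an $n$-cell, $n\geq1$.
\begin{enumerate}
\item $\supp u=\supp s_{n-1}u\cup\bigcup_{x\in[u]_n}\supp x$.  Hence
$\supp u$ is the union of the supports of the generators occurring in the
multisets $[s_ku]_k$.
\item Each generator of $\supp u$ occurs in some $[s_ku]_k$, or else in
$[s_ky]_k$ or $[t_ky]_k$ for some generator $y$ of $\supp u$ with
$\dim y>k$.
\end{enumerate}
\end{lemma}

\begin{prf}
We show by induction on an expression for $u$ that a subcomputad
containing $s_{n-1}u$ and $[u]_n$ contains $u$.  If $u=v\cp{n-1}v'$, it
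contains $v$, hence $s_{n-1}v'$, hence $v'$.  If $u=v\cp{k}v'$ with
$k<n-1$, it contains the factors $s_{n-1}v$ and $s_{n-1}v'$ of
$s_{n-1}u$, hence $v$ and $v'$.  This gives (1), and (2) follows by
induction on $n$ using Lemma~\ref{size}(3).
\end{prf}

\subsection{Lifts}

\begin{definitions}\
\begin{itemize}
\item A {\em lift} of a cell $u$ of $P$ is a computad $Z$ over $P$
together with a cell $z$ of $Z$ lying over $u$.
\item A lift $(U,\tilde u)$ is {\em universal} if for every lift $(Z,z)$
there is exactly one map $U\lra Z$ over $P$ sending $\tilde u$ to $z$.
\item A cell $u$ of $U$ is {\em principal} if $\supp z\lra U$ is an
isomorphism for every lift $(Z,z)$ of $u$.  In particular $\supp u=U$.
\end{itemize}
\end{definitions}

\begin{lemma}\label{principal}
Every cell has a principal lift, and its underlying computad is finite.
\end{lemma}

\begin{prf}
Put $\beta(u)=1$ for a vertex $u$, and for $\dim u=n\geq1$ put
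\[\beta(u)=\beta(s_{n-1}u)+\sum_{x\in[u]_n}
 \bigl(1+\beta(s_{n-1}x)+\beta(t_{n-1}x)\bigr).\]
This number is preserved by maps, and bounds the number of generators in
$\supp u$ by Lemma~\ref{support}.  So we may choose a lift $\tilde u$
whose support $U$ has as many generators as possible.  For any lift $z$
of $\tilde u$, the surjection $\supp z\lra U$ is then a bijection.
\end{prf}

\begin{lemma}\label{product}
Let $(U,\tilde u)$ be a principal lift of a cell $u$ of $P$.  Suppose that
for every lift $(Z,z)$ of $u$, exactly one cell of $U\times_PZ$ projects
to both $\tilde u$ and $z$.  Then $(U,\tilde u)$ is universal.
\end{lemma}

\begin{prf}
Call this cell $w$.  The projection $\supp w\lra U$ is an isomorphism,
and its inverse followed by the other projection sends $\tilde u$ to $z$.
If $\phi:U\lra Z$ is any map over $P$ with $\phi\tilde u=z$, then
$(1,\phi)$ sends $\tilde u$ to $w$.  So $(1,\phi)$ has image $\supp w$,
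and must be this inverse.
\end{prf}

\subsection{The category $\cl{R}$}

\begin{theorem}\label{slice}
For a computad $P$ the following are equivalent.
\begin{enumerate}
\item $\Comp/P$ is a presheaf category.
\item $\Comp/P$ is cartesian closed.
\item Every generator of $P$ has a universal lift.
\end{enumerate}
\end{theorem}

\begin{prf}
Certainly (1) implies (2).  Assume (2), and let $(U,\tilde x)$ be a
principal lift of an $n$-generator $x$.  Then $\tilde x$ is the only
generator of $U$ of dimension at least $n$.  So the subcomputad
$S=P_{<n}\cup\{x\}$ is the pushout of
$U\longleftarrow U_{<n}\lra P_{<n}$.  The functor $-\times_PZ$ preserves
this pushout, and $U_{<n}\times_PZ$ and $P_{<n}\times_PZ$ have no
$n$-generators.  Hence $U\times_PZ\lra S\times_PZ$ is bijective on
$n$-generators.  But $S\times_PZ$ is the inverse image of $S$ in $Z$,
whose $n$-generators are the generators of $Z$ over $x$.  So
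$(U,\tilde x)$ is universal, by Lemmas~\ref{size}(2) and~\ref{product}.

Now assume (3).  By \cite[Theorem 5.26]{kel}, a cocomplete category is a
presheaf category if it has a strongly generating set of objects whose
hom-functors preserve colimits.  The universal lift of $x$ represents the
functor sending $Z$ to its set of generators over $x$.  By (C1) these
functors preserve colimits and jointly reflect isomorphisms, giving (1).
\end{prf}

Every lift of a generator $x$ has its support lying over $\supp x$.  So
the existence of a universal lift is unaffected by passing to a
subcomputad containing $x$.  Let $T_{\mathrm u}\subseteq T$ consist of the
generators $x$ such that every generator of $\supp x$ has a universal
lift.  This is a subcomputad, and we define
\[\cl{R}=\Comp/T_{\mathrm u}.\]
Theorem~\ref{slice} immediately gives the following.

\begin{corollary}\label{largest}
A class of computads is a presheaf category if and only if it is
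cartesian closed, if and only if it is contained in $\cl{R}$.
\end{corollary}

In particular $\cl{R}$ is a presheaf category and, by the results
recalled in the Introduction, it contains the opetopic sets, the
2-computads and Henry's classes.

\section{Tame computads}\label{two}

We now need a supply of computads in $\cl{R}$.  The trouble with
$\theta_1\cp{1}\theta_2$ is that two different generators of the same
shape occur together.  We forbid this in the boundaries of generators.
It is convenient to work at first with arbitrary `colours' in place of
shapes.

\subsection{Definitions}

A {\em colouring} of a computad $P$ is any function on its set of
generators.  It is {\em discrete} if it is injective.  A computad over
$P$ inherits a colouring from $P$.

\begin{definitions}
Let $P$ be a coloured computad.
\begin{itemize}
\item A cell is {\em separated} if, for every $k$ and every $k$-cell $w$
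among its factors, distinct generators occurring in $[w]_k$ have distinct
colours.
\item A cell is {\em neat} if all its lifts are separated.
\item A cell is {\em tame} if all its boundaries are neat, and $P$ is
{\em tame} if all its generators are tame.
\end{itemize}
\end{definitions}

Note that one generator may occur several times in a factor of a
separated cell.  Note also that the colours of vertices play no role.

\begin{proposition}\label{criterion}
Let $u$ be a principal cell of $U$ and $f:U\lra Y$ a map.  Suppose that
for every $k\geq2$ and every $k$-cell $w$ among the factors of $u$, the
map $f$ is injective on the generators occurring in $[w]_k$.  Then
$(U,u)$ is a universal lift of $fu$.
\end{proposition}

\begin{prf}
Let $\cl{G}$ be the set of factors of $u$; it contains every generator of
$U$.  Let $Z$ be a computad over $Y$ and put $W=U\times_YZ$.  By
Lemma~\ref{product} it suffices to prove the following, by induction on
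$n$: if $v\in\cl{G}$ and $z\in Z^*$ are $n$-cells with the same image,
then exactly one cell of $W$ projects to both.

For $n\leq1$ this is a statement about paths in a pullback of graphs, and
is clear.  Let $n\geq2$.  An $n$-generator of $W$ consists of
$n$-generators $x$ of $U$ and $y$ of $Z$ with the same image, together
with an $(n-1)$-sphere of $W$ projecting to the spheres filled by $x$ and
$y$.  By induction there is exactly one such sphere.  So in dimensions up
to $n$ the generators of $W$ are just the pairs $(x,y)$.

For existence we use induction on an expression for $z$.  If $z$ is a
generator then so is $v$, and we take $(v,z)$.  If $z=z'\cp{k}z''$ with
$k<n$, then Lemma~\ref{conduche} gives a matching factorisation
$v=v'\cp{k}v''$.  The cells over $(v',z')$ and $(v'',z'')$ are composable,
by uniqueness for $k$-cells, and we take their composite.

For uniqueness, let $w$ lie over $(v,z)$.  Then $[w]_n$ is obtained by
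pairing each $y\in[z]_n$ with the only generator in $[v]_n$ having the
same image.  So $(v,z)$ determines $[w]_n$, and by induction it determines
$s_{n-1}w$.  The same description shows that Lemma~\ref{conduche} applies
to the projection $W\lra Z$ and the set of $n$-cells of $W$ lying over
$\cl{G}$.  By part (2) of that lemma, $w$ is unique.
\end{prf}

\begin{corollary}\label{neat}
A cell with a separated principal lift is neat.  Every principal lift of
a neat cell is universal.
\end{corollary}

\begin{prf}
A separated principal lift $(U,\tilde u)$ is universal by
Proposition~\ref{criterion}, which proves the second statement.  So any
other lift is $\phi\tilde u$ for a colour-preserving map $\phi$.
Lemma~\ref{conduche} applies to $\phi$ and the factors of $\tilde u$, and
shows that every factor of $\phi\tilde u$ is the image of a factor of
$\tilde u$.  Hence $\phi\tilde u$ is separated.
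\end{prf}

We will use the following consequences without further comment.
\begin{itemize}
\item A lift of a neat cell is neat, for the inherited colouring or any
finer one.  So a computad over a tame computad is tame for any such
colouring.
\item The image of a neat cell under a colour-preserving map is neat,
since a principal lift of the cell is a principal lift of its image.
\item A principal cell is neat for the discrete colouring.
\item A generator with neat source and target is neat, by
Lemma~\ref{size}.
\end{itemize}

\subsection{Cylinders}

Let $D$ be the category with one non-identity arrow $e:0\lra1$.  The Gray
tensor product $\otimes$ is a monoidal structure on $\oCat$ which
preserves colimits in each variable and commutes with reversing all
cells.  An (oplax) {\em transformation} $h$ from $f$ to $g$, where
$f,g:X^*\lra Y^*$, is an $\omega$-functor $D\otimes X^*\lra Y^*$
restricting to $f$ at $0$ and to $g$ at $1$.  For an $n$-cell $b$ we write
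$hb$ for the image of the $(n+1)$-cell $e\otimes b$.  Put
\begin{align*}
L_n(a,b)&=\bigl(\cdots((a\cp{0}ht_0b)\cp{1}ht_1b)\cdots\bigr)
 \cp{n-1}ht_{n-1}b,\\
R_n(b,a)&=hs_{n-1}b\cp{n-1}\bigl(\cdots
 (hs_1b\cp{1}(hs_0b\cp{0}a))\cdots\bigr).
\end{align*}
The first is defined when $t_{n-1}a=ft_{n-1}b$, and the second when
$s_{n-1}a=gs_{n-1}b$.  They depend on $b$ only through $t_{n-1}b$ and
$s_{n-1}b$ respectively, and for $n=0$ both are equal to $a$.  We use the
following facts; see \cite[Appendix B]{am} and \cite[Section 1]{al}, and
\cite{had} for (G3).

\begin{itemize}
\item[(G1)] For an $n$-cell $b$ we have $hb:L_n(fb,b)\lra R_n(b,gb)$.

\item[(G2)] The cell $h(u\cp{k}v)$ is a $\cp{k+1}$-composite of $hu$ and
$hv$, each whiskered by $(k+1)$-cells.  Hence $h$ preserves the relation
of being a factor, and $[hu]_{n+1}=\sum_{x\in[u]_n}[hx]_{n+1}$ for every
$n$-cell $u$.

\item[(G3)] $D\otimes X^*$ is free on the cells $0\otimes x$,
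$1\otimes x$ and $e\otimes x$, for $x$ a generator of $X$.

\item[(G4)] Collapsing each end of $D\otimes X^*$ to a point gives the
free $\omega$-category on the {\em suspension} $\Sigma X$.  Its cells are
two vertices $0,1$ and the images $\Sigma u$ of the cells $e\otimes u$;
the latter form the hom from $0$ to $1$, which is the dual of $X^*$.
\end{itemize}
It follows from (G1) that for $k<n$
\begin{equation}\label{bdry}
s_kL_n(a,b)=L_k(s_ka,b),\qquad t_kL_n(a,b)=R_k(b,gt_kb).
\end{equation}

Now consider a span of computads
$A\stackrel{f}{\longleftarrow}X\stackrel{g}{\lra}B$.  Glueing the two ends
of $D\otimes X^*$ to $A$ and $B$ gives a computad $M(f,g)$.  Its
generators are those of $A$, those of $B$, and a generator $ex$ for each
generator $x$ of $X$.  Here $L_n$ and $R_n$ refer to the canonical
transformation $e$ from $f$ to $g$.  There is a collapse
\[c:M(f,g)^*\lra(\Sigma X)^*\]
sending $A$ to $0$, $B$ to $1$ and $eu$ to $\Sigma u$.  For $n\geq1$ and
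$a$ in $A$ it sends $L_n(a,b)$ to $\Sigma t_{n-1}b$, as the other terms
become units.  If $g$ is the identity there is also a projection
\[\pi:M(f,1)^*\lra A^*\]
which fixes $A$, acts as $f$ on $B=X$, and sends $eu$ to $fu$.

If $A$ and $B$ are coloured, we colour $M(f,g)$ by making their sets of
colours disjoint and giving each $ex$ a new colour of its own.

\begin{proposition}\label{cylinder}
Suppose that $A$ and $B$ are tame.
\begin{enumerate}
\item Let $a$ be a tame $n$-cell of $A$, and $b$ an $(n-1)$-cell of $X$
such that $fb=t_{n-1}a$ and $gb$ is neat.  Then $L_n(a,b)$ is neat.
Dually, if $a$ is a tame $n$-cell of $B$, $gb=s_{n-1}a$ and $fb$ is neat,
then $R_n(b,a)$ is neat.
\item $M(f,g)$ is tame.
\end{enumerate}
\end{proposition}

\begin{prf}
The proper boundaries of $ex$ are the cells $L_k(fs_kx,x)$ and
$R_k(x,gt_kx)$, so (2) follows from (1).  We prove the following two
statements by induction on $n$, for all such spans at once.

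\begin{itemize}
\item[(I$_n$)] If $X$ has dimension less than $n$, then every computad
over $M(f,g)$ is isomorphic over $M(f,g)$ to $M(f',g')$, for some span
$(f',g')$ over $(f,g)$.
\item[(II$_n$)] For $a,b$ as in (1), the cell $L_n(a,b)$ is neat.  For any
span $(f',g')$ over $(f,g)$, each lift of this cell to $M(f',g')$ is
$L_n(a',b')$ for exactly one pair of lifts $a',b'$ of $a,b$ with
$f'b'=t_{n-1}a'$.  The dual statement holds for $R_n$.
\end{itemize}
Both are trivial for $n=0$, where there is no $b$.

\medskip\noindent{\em (I$_n$) implies (II$_n$), for $n\geq1$.}
Let $(U,\tilde a)$ and $(V,\tilde b)$ be principal lifts of $a$ and
$t_{n-1}a$.  Both are universal over $A$.  So there are maps $V\lra U$ and
$V\lra X$ over $A$ sending $\tilde b$ to $t_{n-1}\tilde a$ and to $b$.
Thus $U\longleftarrow V\stackrel{1}{\lra}V$ is a span over $(f,g)$.  Let
$N$ be its cylinder, and put $\ell=L_n(\tilde a,\tilde b)$.  By (G1) and
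(G2), every generator of $N$ is a factor of $\ell$.

We first show that $\ell$ is principal.  Let $(Z,z)$ be a lift of $\ell$
with $\supp z=Z$.  The computads $U$ and $V$ are tame for their discrete
colourings, and $V$ has dimension less than $n$.  So by (I$_n$), $Z$ is
the cylinder of a span $Z_0\longleftarrow Z_e\lra Z_1$.  The cell $cz$ is
the suspension of a lift of $\tilde b$ with support $Z_e$, so $Z_e\lra V$
is an isomorphism.  By (\ref{bdry}) and (G2),
\begin{equation}\label{noright}
\mbox{no generator of the right-hand copy of $V$ occurs in any
$[s_k\ell]_k$.}
\end{equation}
So by Lemma~\ref{support}(1), $Z$ is the union of $Z_0$ and the supports
of the generators $ey$.  Hence $Z_e\lra Z_1$ is surjective.  Its composite
with $Z_1\lra V$ is an isomorphism, so both maps are isomorphisms.  The
projection $\pi$ is now defined on $Z$, and $\pi z$ is a lift of
$\pi\ell=\tilde a$ with support $Z_0$.  So $Z_0\lra U$ is also an
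isomorphism, as required.

Next we show that $\ell$ is separated, for the colouring inherited from
$M(f,g)$.  Suppose two distinct generators of the same colour occur in
$[w]_k$, where the $k$-cell $w$ is a factor of $\ell$.  There are three
cases.

If they lie in $U$, they occur in the factor $\pi w$ of $\tilde a$,
contradicting the neatness of $a$.  If they are $ey_1$ and $ey_2$, then
$y_1$ and $y_2$ have the same image in $X$, hence in $A$.  Applying $c$
shows that they occur together in a factor of $\tilde b$, contradicting
the neatness of $t_{n-1}a$.

Finally suppose they are generators $y_1,y_2$ of the right-hand copy of
$V$.  Let $\mu:D\otimes D\lra D$ be the $\omega$-functor given on vertices
by $\min$.  We define $h:D\otimes N^*\lra(\Sigma V)^*$ to be constant at
$0$ on $D\otimes U^*$, and to be $c\circ(\mu\otimes1)$ on
$D\otimes D\otimes V^*$; these agree on $D\otimes0\otimes V^*$.  This is a
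transformation from the constant $0$ to $c$.  It has $hy=\Sigma y$ for $y$
in the right-hand copy of $V$, and $\dim hy\leq\dim y$ for every other
generator $y$ of $N$.  So by (\ref{noright}) and (G2), each $hs_k\ell$ is
a $k$-cell.  As $\Sigma V$ has dimension at most $n$, (G1) gives
\[h\ell=t_nh\ell
 =hs_{n-1}\ell\cp{n-1}\bigl(\cdots(hs_0\ell\cp{0}c\ell)\cdots\bigr)
 =c\ell=\Sigma\tilde b.\]
By (G2), $hw$ is a factor of this cell, and $\Sigma y_1$ and $\Sigma y_2$
occur in $[hw]_{k+1}$.  So $y_1$ and $y_2$ occur together in a factor of
$\tilde b$, contradicting the neatness of $gb$.

By Corollary~\ref{neat}, $L_n(a,b)$ is neat with universal lift
$(N,\ell)$.  Its lifts to $M(f',g')$ therefore correspond to maps
$N\lra M(f',g')$ over $M(f,g)$.  Such a map is induced by a unique map of
spans.  Indeed, the outer components are obtained by restriction and the
middle one by collapsing the ends.  They commute with the legs because,
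for a $k$-generator $y$, the images of $y$ under the legs are the only
generators from the ends occurring in $[s_key]_k$ and $[t_key]_k$
respectively.  By the universality of $U$ and $V$, these maps of spans
correspond to the pairs $(a',b')$.  This proves (II$_n$).

\medskip\noindent{\em (I$_n$) and (II$_k$) for $k\leq n$ imply
(I$_{n+1}$).}
Let $X$ have dimension at most $n$ and let $Z$ lie over $M(f,g)$.  Remove
from $Z$ the generators lying over some $ex$ with $\dim x=n$; none of
these is in the support of another generator.  By (I$_n$), what remains is
the cylinder $M(f',g')$ of a span with middle term $X'$ over $X_{<n}$.

Let $z$ be a removed generator, lying over $ex$.  If $n=0$ we add a vertex
to $X'$, sent by $f'$ and $g'$ to the two ends of $z$.  If $n\geq1$ then
by (II$_n$) we have
\[z:L_n(z_0,q)\lra R_n(p,z_1).\]
Here $z_0,z_1$ lie over $fx,gx$ and so are generators, the cells $p,q$ of
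$X'$ lie over the source and target of $x$, and $f'q=t_{n-1}z_0$ and
$g'p=s_{n-1}z_1$.  Applying $c$ shows that $p$ and $q$ are parallel.
Comparing the $(n-1)$-sources of the two sides gives
\[L_{n-1}(s_{n-1}z_0,q)=L_{n-1}(f'p,p),\]
so $s_{n-1}z_0=f'p$ by (II$_{n-1}$).  Dually $t_{n-1}z_1=g'q$.  We may
therefore add a generator $x':p\lra q$ to $X'$, with $f'x'=z_0$ and
$g'x'=z_1$, and then $ex'$ has the same source and target as $z$.  Doing
this for each $z$ proves (I$_{n+1}$).
\end{prf}

\subsection{Subdivision}

Let $x:a\lra b$ be an $n$-generator of $P$, with $n\geq1$.  The
{\em subdivision} $P'$ of $P$ at $x$ is obtained by replacing $x$ with an
$(n-1)$-generator $m$ parallel to $a$ and two $n$-generators
\[a\stackrel{x^-}{\lra}m\stackrel{x^+}{\lra}b.\]
It is defined together with an $\omega$-functor $j:P^*\lra P'^*$ sending
$x$ to $x^-\cp{n-1}x^+$ and fixing the other generators; the sources and
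targets of these in $P'$ are obtained by applying $j$.  There are two
retractions $\rho^-$ and $\rho^+$ of $j$, given on $(x^-,m,x^+)$ by
$(x,b,b)$ and $(a,a,x)$ respectively.  If $P$ is coloured, we give
$x^-$, $m$ and $x^+$ three new colours.

\begin{lemma}\label{subprincipal}
If $u$ is a principal cell of $P$, then $ju$ is a principal cell of $P'$.
\end{lemma}

\begin{prf}
Every generator of $P'$ is a factor of $ju$.  Let $(Z,z)$ be a lift of
$ju$ with $\supp z=Z$, so that $Z\lra P'$ is surjective.  We must show
that it is injective.

First identify any two generators of $Z$ of dimension less than $n$ that
have the same image.  In the resulting computad, delete $m$ and the
generators over $x^+$, substituting $b$ for each of them in the sources
and targets of the other generators.  This gives a computad $Z^\flat$ over
$P$, and an $\omega$-functor $Z^*\lra(Z^\flat)^*$ lying over $\rho^-$.  The
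image of $z$ is a lift of $u$, and its support is $Z^\flat$ since
$\omega$-functors preserve factors.  So $Z^\flat\cong P$, and hence $Z$ has
just one generator $y^-$ over $x^-$.  Using $\rho^+$ in the same way, it
has just one generator $y^+$ over $x^+$.

Now $m$ does not occur in any $(n-1)$-cell in the image of $j$.  The
boundaries of $z$, and of the generators not over $x^-$, $m$ or $x^+$, all
lie over that image.  So by Lemma~\ref{support}(2), the only generators
over $m$ are $t_{n-1}y^-$ and $s_{n-1}y^+$.  By the same lemma, $y^-$
occurs in $[v]_n$ for some $n$-cell $v$ lying over the image of $j$.  Then
$y^+$ occurs in $[v]_n$ with the same multiplicity $d>0$.  Taking the terms
over $m$ in the equation of (C2) for $v$, we obtain
\[0=d\,(t_{n-1}y^--s_{n-1}y^+).\]
So $Z$ has just one generator over $m$.

We may therefore repeat the first construction without making any
identifications, substituting $t_{n-1}y^+$ for this generator and for
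$y^+$.  Again the result is isomorphic to $P$, so $Z\lra P'$ is injective.
\end{prf}

\begin{proposition}\label{subdivision}
The $\omega$-functor $j$ preserves neat cells.  If $P$ is tame then so is
$P'$.
\end{proposition}

\begin{prf}
Let $(U,\tilde u)$ be a principal lift of a neat cell $u$.  Subdivide $U$
at each of the generators $x_1,\ldots,x_p$ over $x$, obtaining a computad
$U'$ over $P'$ with new generators $x_i^-,m_i,x_i^+$.  We again write $j$
and $\rho^\pm$ for the associated $\omega$-functors.  By
Lemma~\ref{subprincipal}, $j\tilde u$ is a principal lift of $ju$, and it
suffices to show that it is separated.

Suppose that two distinct generators of the same colour occur in $[w]_k$,
where the $k$-cell $w$ is a factor of $j\tilde u$.  If they do not lie over
$m$, then $\rho^-$ or $\rho^+$ sends them to distinct generators of the
same colour occurring together in a factor of $\tilde u$.  This is
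impossible.

For the remaining case we use the transformation $h$ from the identity of
$U'^*$ to $j\rho^-$ with $hm_i=x_i^+$, and with $hy=y$ for every other
generator $y$.  By (G3), we need only check (G1) on generators, in order
of dimension.  For $m_i$ it says that $x_i^+:m_i\lra j\rho^-m_i$.  For
$x_i^-$ the required source and target are both $x_i^-\cp{n-1}x_i^+$, and
for $x_i^+$ they are both $x_i^+$.  By (G1) and (G2) we then have
$hjx_i=jx_i$.  So $hj$ is the identity transformation on the generators
treated so far, which gives (G1) for the generators that were not
subdivided.

Thus $hj\tilde u=j\tilde u$.  If $m_1$ and $m_2$, say, occur in $[w]_k$,
then by (G2) $x_1^+$ and $x_2^+$ occur together in the factor $hw$ of
$j\tilde u$.  We have already excluded this.

For the second statement, each proper boundary of a generator of $P'$ is
either $m$ or the image under $j$ of a boundary of a generator of $P$.  The
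latter cells are neat, and they include the source and target of $m$.
\end{prf}

\subsection{Reversal}

We call an $n$-generator $x:a\lra b$ {\em productive} if some generator
occurs in $[b]_{n-1}$ but not in $[a]_{n-1}$.  For example, each generator
$ey$ of a cylinder is productive, since $gy$ occurs only in its target.  To
{\em reverse} $x$ is to adjoin generators
\[\bar x:b\lra a,\qquad \hat x:a\lra x\cp{n-1}\bar x\]
of dimensions $n$ and $n+1$, with two new colours.  Note that $\hat x$ is
productive, so the process may be repeated.  We deliberately adjoin nothing
relating $\bar x\cp{n-1}x$ to an identity, as that composite need not be
neat.

\begin{proposition}\label{reversal}
Reversing a productive generator of a tame computad gives a tame computad.
\end{proposition}

\begin{prf}
The generator $\bar x$ is tame, so it remains to show that
$x\cp{n-1}\bar x$ is neat.  Let $z$ be a lift of it, with
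$[z]_n=y+\bar y$ where $y$ lies over $x$ and $\bar y$ over $\bar x$.

By (C3) we can write $z=z_1\cp{n-1}z_2$ with both terms of dimension $n$.
Consider any such expression.  If $z_1$ were a whiskering of $\bar y$ we
would have $[b]_{n-1}\leq[a]_{n-1}$, which is false.  So $y$ is a factor of
$z_1$.  These two cells have the same size, since each contains one
$n$-generator and has its source over $a$.  Hence $z_1=y$.  The source of
$z_2$ then lies over $b$, and so $z_2=\bar y$ for the same reason.

Now let $z=u\cp{k}v$.  If $u$ or $v$ is a $k$-cell, both are boundaries of
$z$.  Suppose not.  If $k=n-1$ then $u=y$ and $v=\bar y$, and we claim that
$k<n-1$ is impossible.  For if $u$ and $v$ both have dimension $n$,
interchange gives an expression as above with $\bar y$ occurring first.
Otherwise one of them, say $u$, is $u_1\cp{n-1}u_2$ with both terms of
dimension $n$.  Then $y=u_1\cp{k}v$ although $y$ is a factor of $u_1$,
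contradicting Lemma~\ref{size}(1).

So every proper factor of $z$ is a factor of $y$ or of $\bar y$.  These
generators are separated and have different colours, so $z$ is separated.
\end{prf}

\section{Resolutions}\label{three}

\subsection{Definitions}

An $\omega$-functor $r:P^*\lra C$ is a {\em resolution} of $C$ if it is
surjective on objects and, for every sphere $\sigma$ of $P$, every filler
of $r\sigma$ is the image of a filler of $\sigma$.  This notion is due to
M\'etayer (\cite{met}).  It says that $r$ is a trivial fibration in the
folk model structure of \cite{lmw}.

We first record why the classes of \cite{che} and \cite{hen} are too small
for this purpose.

\begin{proposition}\label{positive}
If a resolution $r:P^*\lra C$ is not an isomorphism, then $P$ has a
generator whose source is an identity, and a generator of the same
dimension whose target is an identity.
\end{proposition}

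\begin{prf}
A resolution is surjective on cells, so $r$ is not injective.  Taking $k$
minimal, there are distinct parallel $k$-cells $u,v$ with $ru=rv$.  Lifting
the identity gives $z:u\lra v$ and $z':v\lra u$, and then a $(k+2)$-cell
$w:u\lra z\cp{k}z'$.  As $z$ has dimension $k+1$, the cell $w$ has
dimension $k+2$.  By (C3) it begins with a whiskered generator $K[x]$, and
$[s_{k+1}x]_{k+1}\leq[u]_{k+1}=0$.  Lifting a cell $z\cp{k}z'\lra u$ gives
the other generator.
\end{prf}

A {\em labelled computad} is a computad with a natural number assigned to
each 1-generator.  We always give it the {\em standard colouring}, in which
1-generators are coloured by their labels and all other generators by their
shapes.  There is a terminal labelled computad, with one vertex, a loop for
each natural number, and one generator filling each $n$-sphere for
$n\geq1$.  It is countable.  Let $\Omega$ be the union of its tame
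subcomputads.  Colour-preserving maps both preserve and reflect neatness,
so $\Comp/\Omega$ is the category of tame labelled computads.

An inclusion $P\subseteq Q$ of coloured computads is a {\em fresh
extension} if each generator outside $P$ has a colour shared with no other
generator.

Finally we need notation for whiskering spheres.  Let $\sigma=(u,v)$ be an
$n$-sphere.  For $k\leq n$ put $\sigma_k^-=s_ku$ and $\sigma_k^+=t_kv$.  If
$w$ is a $(k+1)$-cell with $s_kw=\sigma_k^+$, put
\[\sigma\cp{k}w=\begin{cases}(u\cp{k}w,\ v\cp{k}w)&\mbox{if }k<n,\\
 (u,\ t_nw)&\mbox{if }k=n.\end{cases}\]
Thus if $z$ fills $\sigma$ then $z\cp{k}w$ fills $\sigma\cp{k}w$.  Given
$r:Q^*\lra C$, we call a set $G$ of generators of $Q$
{\em $n$-cancellable} if each $x\in G$ has some dimension $d\geq1$ and,
writing $x:a\lra b$,
\begin{itemize}
\item $rx$ is a $(d-1)$-cell, and there is a $d$-cell $\bar x:b\lra a$ with
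$r\bar x=rx$;
\item if $d\leq n$, then $G$ contains a $(d+1)$-generator
$\hat x:a\lra x\cp{d-1}\bar x$.
\end{itemize}
We write $G_d$ for the set of $d$-cells $w$ such that all generators
occurring in $[w]_d$ belong to $G$.

\subsection{Every $\omega$-category has a resolution in $\cl{R}$}

We now come to the main result.

\begin{theorem}\label{main}
The computad $\Omega$ belongs to $\cl{R}$, and the functor
\[(-)^*:\cl{R}/\Omega\lra\oCat\]
has a right adjoint $\Gamma$.  For every $\omega$-category $C$, the counit
$(\Gamma C)^*\lra C$ is a resolution of $C$ by a computad in $\cl{R}$.
\end{theorem}

\begin{corollary}\label{homotopy}
Call a map in the presheaf category $\cl{R}/\Omega$ a weak equivalence if
$(-)^*$ sends it to a folk weak equivalence.  Then $(-)^*$ and $\Gamma$
preserve weak equivalences, and the unit and counit are weak equivalences.
So the adjunction induces an equivalence of homotopy theories.
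\end{corollary}

The usual way to construct a resolution is to fill each sphere with a new
generator, but this takes us outside $\cl{R}$.  We fill it with a composite
instead.  We move the sphere along cylinders until all its boundaries are
neat, fill it there with a generator, and move the filler back.  We then use
subdivision to turn the new colours into new shapes.  These steps are
carried out in the following propositions.

\begin{proposition}\label{cancel}
Let $G$ be $n$-cancellable for $r:Q^*\lra C$.  Let $\sigma$ be an $n$-sphere
of $Q$, let $\gamma$ fill $r\sigma$, and let $w\in G_{k+1}$ with $k\leq n$
and $s_kw=\sigma_k^+$.  If $\sigma\cp{k}w$ has a filler over $\gamma$, then
so does $\sigma$.
\end{proposition}

\begin{proposition}\label{fill}
Let $P$ be a finite tame computad, $r:P^*\lra C$ an $\omega$-functor,
$\sigma$ a sphere of $P$ and $\gamma$ a filler of $r\sigma$.  Then there are
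a finite tame fresh extension $P\subseteq Q$ and an extension of $r$ to
$Q^*$ such that $\sigma$ has a filler in $Q$ over $\gamma$.
\end{proposition}

\begin{proposition}\label{shapes}
Let $P$ be a labelled computad and $P\subseteq Q$ a finite tame fresh
extension.  Then $P$ is contained in a finite tame labelled computad $Q'$
for which there are $\omega$-functors $j:Q^*\lra Q'^*$ and
$\rho:Q'^*\lra Q^*$, fixing $P$, with $\rho j=1$.
\end{proposition}

\begin{prfof}{Proposition \ref{cancel}}
We first extend the two operations from $G$ to $G_d$.  If $w\in G_d$ then
$rw$ is a $(d-1)$-cell.  We claim that there is a $d$-cell
$\bar w:t_{d-1}w\lra s_{d-1}w$ with $r\bar w=rw$ and, if $d\leq n$, a cell
$\hat w:s_{d-1}w\lra w\cp{d-1}\bar w$ in $G_{d+1}$.  For an identity take
$\bar w=\hat w=w$.  For a whiskered generator $K[x]$ take $K[\bar x]$ and
$K[\hat x]$.  For $w=w_1\cp{d-1}w_2$ take
\[\bar w=\bar w_2\cp{d-1}\bar w_1,\qquad
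 \hat w=\hat w_1\cp{d}(w_1\cp{d-1}\hat w_2\cp{d-1}\bar w_1).\]
By (C3) this proves the claim.  Note that $r\hat w=rw$.

We now use descending induction on $k$.  Write $\sigma=(u,v)$, and let $z$
fill $\sigma\cp{k}w$ over $\gamma$.  If $k=n$ then $z\cp{n}\bar w$ is the
required filler.  If $k<n$, put
\[z'=(s_{k+1}u\cp{k}\hat w)\cp{k+1}(z\cp{k}\bar w),\qquad
 w'=t_{k+1}v\cp{k}\hat w.\]
Then $rz'=\gamma$, $w'\in G_{k+2}$ and $s_{k+1}w'=\sigma^+_{k+1}$.  By
induction it suffices to show that $z'$ fills $\sigma\cp{k+1}w'$.  If
$k+1=n$, then $z'$ has source $u$ and target
$v\cp{k}w\cp{k}\bar w=t_nw'$.  If $k+1<n$, then by interchange its source is
\[(s_{k+1}u\cp{k}\hat w)\cp{k+1}(u\cp{k}w\cp{k}\bar w)
 =u\cp{k}\hat w=u\cp{k+1}w',\]
and similarly its target is $v\cp{k+1}w'$.
\end{prfof}

\begin{prfof}{Proposition \ref{fill}}
Let $\sigma$ be an $n$-sphere.  If all the cells $\sigma_k^\pm$ are neat, we
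adjoin a generator of a new colour filling $\sigma$, and send it to
$\gamma$.  We reduce to this case by the following step.

Suppose that $\sigma_i^\pm$ is neat for all $i<k$, where $k\leq n$.  Let
$(U,b)$ be a principal lift of $\sigma_k^+$, with map $f:U\lra P$, and
colour $U$ discretely.  Then $U$ is finite and tame.  Moreover $b$ is tame,
since it is principal and its lower boundaries lift neat cells.  By
Proposition~\ref{cylinder}, $M(f,1)$ is a tame fresh extension of $P$.

Reverse each generator $x=ey$ of this cylinder, then each $\hat x$, and so
on, as far as the generators of dimension $n+1$.  By
Proposition~\ref{reversal} we obtain a finite tame fresh extension $P_1$ of
$P$.  Extend $r$ to $M(f,1)$ as $r\pi$, and then to $P_1$ by putting
$r\bar x=r\hat x=rx$ at each reversal.  The reversed generators form an
$n$-cancellable set $G$, and $et_ib\in G_{i+1}$ by (G2).  Put
\[\tau=\bigl(\cdots((\sigma\cp{0}et_0b)\cp{1}et_1b)\cdots\bigr)
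 \cp{k}et_kb.\]
If a generator $z$ filling $\sigma$ were adjoined to $P$, this would be the
sphere filled by $L_{k+1}(z,b)$.  So by (\ref{bdry}), for $i\leq k$,
\[\tau_i^-=L_i(\sigma_i^-,b),\qquad\tau_i^+=R_i(b,t_ib).\]
We apply Proposition~\ref{cylinder}(1).  The cell $\tau_i^+$ is neat for all
$i\leq k$, because $t_ib$ is tame in $U$ and $fs_{i-1}b=\sigma_{i-1}^-$ is
neat in $P$.  Since $t_{i-1}b$ is neat in $U$, the cell $\tau_i^-$ is neat
for $i<k$, and also for $i=k$ if $\sigma_k^-$ is neat.

We have $r\tau=r\sigma$, and $G$ remains $n$-cancellable in any further
extension.  So by Proposition~\ref{cancel}, used $k+1$ times, it suffices
to prove the result for $(P_1,\tau)$ in place of $(P,\sigma)$.

This step makes the $k$-target neat.  It keeps the lower boundaries neat,
and keeps the $k$-source neat if it already was.  The dual step makes the
$k$-source neat in the same way.  Performing both for $k=0,1,\ldots,n$ in
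turn completes the reduction.
\end{prfof}

\begin{prfof}{Proposition \ref{shapes}}
Define the {\em width} of a generator of dimension at least 2 to be the
greatest length of the source or target path of a 2-generator in its
support.  This depends only on its shape.

We treat the generators of $Q$ outside $P$ of dimension at least 2 one at a
time, in order of dimension.  Call a generator of dimension at least 2
{\em finished} if it lies in $P$ or was produced by an earlier treatment.
When we come to an $n$-generator $x$, all the other generators of dimension
at least 2 in $\supp x$ are finished, and $x$ is not in the support of any
finished generator.

Choose $\lambda$ greater than the widths of all finished generators and the
lengths of $s_1x$ and $t_1x$.  Subdivide at $x$, then at the resulting
generator $m$, and so on until the middle generator has dimension 1.
Subdivide this into a path $m_1$ of length $\lambda$.  The effect is to
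replace $x$ by this path together with generators
\[x_k^-:s_{k-1}x\lra m_{k-1},\qquad x_k^+:m_{k-1}\lra t_{k-1}x
 \qquad(2\leq k\leq n),\]
where $m_k=x_k^-\cp{k-1}x_k^+$.  The shapes of finished generators are
unchanged.  Each $x_k^\pm$ has width $\lambda$, so its shape differs from
all of theirs.  Also $x_k^-$ and $x_k^+$ have different shapes.  For $k=2$
their targets have different lengths, and for $k>2$ only the target of
$x_k^-$ has a generator of width $\lambda$ in its support.

Let $Q'$ be the final computad, and let $j$ and $\rho$ be the composites of
the $\omega$-functors $j$ and $\rho^-$ of these subdivisions.  By
Proposition~\ref{subdivision}, $Q'$ is a tame fresh extension of $P$.  Give
its new 1-generators distinct labels not used in $P$.  Two generators of
positive dimension then have the same standard colour if and only if they
had the same colour before.  So $Q'$ is a tame labelled computad.
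\end{prfof}

\begin{prfof}{Theorem \ref{main}}
Let $x$ be a generator of $\Omega$, with principal lift $(U,\tilde x)$.
This lift is separated for the standard colouring.  So the map $U\lra T$
satisfies the hypothesis of Proposition~\ref{criterion}, and the shape of
$x$ has a universal lift.  The shapes of the generators of $\Omega$ form a
subcomputad of $T$, so $\Omega\in\cl{R}$.

Hence $\Comp/\Omega=\cl{R}/\Omega$, and this is a slice of a presheaf
category, so is itself a presheaf category.  As $(-)^*$ preserves colimits,
it has a right adjoint $\Gamma$.  Write $\varepsilon$ for the counit at $C$.
It is surjective on objects, since a single vertex is a tame labelled
computad.

Let $\sigma=(u,v)$ be a sphere of $\Gamma C$, and let $\gamma$ fill
$\varepsilon\sigma$.  The labelled computad $P=\supp u\cup\supp v$ is finite
and tame.  By Proposition~\ref{fill} there are a finite tame fresh extension
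$Q$, an $\omega$-functor $r:Q^*\lra C$ agreeing with $\varepsilon$ on $P$,
and a filler $z$ of $\sigma$ with $rz=\gamma$.  Take $Q'$, $j$ and $\rho$ as
in Proposition~\ref{shapes}.  By adjunction, $r\rho:Q'^*\lra C$ corresponds
to a map $\phi:Q'\lra\Gamma C$, which restricts to the inclusion of $P$.  So
$\phi jz$ fills $\sigma$, and
\[\varepsilon\phi jz=r\rho jz=rz=\gamma\]
as required.
\end{prfof}

\begin{prfof}{Corollary \ref{homotopy}}
Trivial fibrations are folk weak equivalences, and the latter have the
two-out-of-three property (\cite{lmw}).  So the counit is a natural weak
equivalence, and therefore $\Gamma$ preserves weak equivalences.  The functor
$(-)^*$ preserves them by definition.  By the triangle identity, it sends
each component of the unit to a section of a component of the counit.  So the
unit is also a weak equivalence.
\end{prfof}

\end{document}
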